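\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{Thm:countable}}
\newtheorem*{thmB}{Theorem \ref{Thm:spectrum}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\title[Tameness and the length of types]{Tame abstract elementary classes that are not tame for longer types}
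\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03C48. Secondary: 03C75, 03E55, 20K25}

\begin{document}

\begin{abstract}
For every $n\geq 1$ we construct an abstract elementary class with amalgamation and countable L\"owenheim-Skolem number which is $(<\aleph_0)$-tame for types of length $n$, but is not $(<\kappa)$-tame for types of length $n+1$ for any $\kappa$ below the first measurable cardinal. We also show in ZFC that, on any set of lengths, monotonicity is the only constraint on how the tameness cardinal of a class depends on the length of the types. This answers a question of Boney and Vasey. The same construction separates weak tameness from tameness.
\end{abstract}

\maketitle

\section{Introduction}

Abstract elementary classes (AECs) \cite{sh88} are a framework for the model theory of classes that need not be first-order axiomatizable. In an AEC, sets of formulas are replaced by Galois types. Under amalgamation, two tuples have the same Galois type over a set of parameters if they can be identified in a common extension without moving the parameters. The length of a type is the length of the tuples realizing it, and a type of length $\alpha$ is called an $\alpha$-type.

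An AEC is \emph{$(<\kappa)$-tame for $\alpha$-types} if distinct $\alpha$-types over a model already differ over fewer than $\kappa$ parameters. The notion is due to Grossberg and VanDieren \cite{gv1}, and its applications vary in the lengths they need. The categoricity transfer of \cite{gv2} uses only $1$-types. Boney's theorem on extending good frames \cite{bon-frames} used $2$-types, until Boney and Vasey reduced its hypothesis to $1$-types \cite{bv-frames}. The independence relations of \cite{bg} and \cite{vas-indep} are built using locality for longer types.

For stability the length hardly matters, since a bound on the number of $1$-types gives a bound on the number of longer types \cite{bon-long}. The corresponding problem for tameness heads the list of open problems in the survey of Boney and Vasey.

\begin{question}[{\cite[``Levels of tameness'']{bv-survey}}]\label{Q:main}
Does $\kappa$-tameness for $\alpha$-types imply $\kappa$-tameness for $\beta$-types when $\alpha<\beta$?
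\end{question}

The lack of an example even for $\alpha=1$ and $\beta=2$ is recorded in the introduction of \cite{bv-frames}. The standard non-tame classes do not help, because in each of them tameness fails already for $1$-types. These are the classes of Hart and Shelah \cite{hs}, \cite{bk}, of Baldwin and Shelah \cite{bs}, of Shelah and of Boney and Unger \cite{sh932}, \cite{bu}, and of Herden, Mazari-Armida and Walton \cite{hmw}.

We answer Question \ref{Q:main} negatively. For finite and countable lengths the examples can be taken in a countable language.

\begin{thmA}
For every cardinal $\sigma$ with $1\leq\sigma\leq\aleph_0$ there is an AEC $\K_\sigma$ with $\LS(\K_\sigma)=\aleph_0$ such that:
\begin{enumerate}
\item $\K_\sigma$ is the class of models of an $L_{\omega_1,\omega}$-sentence, ordered by substructure. It has amalgamation, joint embedding, and no maximal models.
\item $\K_\sigma$ is $(<\aleph_0)$-tame for $\alpha$-types for every $\alpha<\sigma$.
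\item For regular uncountable $\kappa$, $\K_\sigma$ is $(<\kappa)$-tame for $\sigma$-types if and only if $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{thmA}

Thus $1$-types over models of $\K_2$ are determined by their finite restrictions, while if there are no measurable cardinals then $\K_2$ is not tame for $2$-types at any level.

Let $t_{\K}(\sigma)$ be the least infinite $\kappa$ such that $\K$ is $(<\kappa)$-tame for $\sigma$-types. This function is trivially nondecreasing. Our second result shows in ZFC that, on any set of lengths, it obeys no other law. In particular, Question \ref{Q:main} has a negative answer for every infinite $\kappa$ and all $\alpha,\beta$ with $1\leq|\alpha|<|\beta|$.

\begin{thmB}
Let $\theta\geq 1$ be a cardinal and let $f$ be a nondecreasing function from the cardinals in $[1,\theta]$ to the infinite cardinals. There is an AEC $\K$ with amalgamation, joint embedding, and no maximal models such that $t_{\K}(\sigma)=f(\min\{\sigma,\theta\})$ for every cardinal $\sigma\geq 1$.
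\end{thmB}

The construction also bears on \emph{weak tameness}, that is, tameness over saturated models, which is the form that Shelah derived from categoricity \cite{sh394}. VanDieren and Vasey \cite{vv} and Vasey \cite{vas-down} point out that no weakly tame AEC was known to be non-tame. We show that $\K_1$ is weakly $(<\aleph_0)$-tame. We then prove that, for AECs with amalgamation, each of the implications ``tame implies tame for $2$-types'' and ``weakly tame implies tame'' is equivalent to the existence of a proper class of almost strongly compact cardinals (Theorem \ref{Thm:equivalence}). So these implications hold only when every such class is tame for all lengths anyway.

The idea is to begin with an unsolvable system of linear equations whose small subsystems are solvable, and to split its right-hand sides into $\sigma$ shares, as in additive secret sharing. Each share is carried by one element of a model. Comparing the types of two tuples amounts to solving a linear system. If fewer than $\sigma$ shares are present, the system is over an injective module such as $\Q$, where finite solvability implies solvability. If all the shares are present, the original system reappears.

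Two ingredients come from earlier work. Coding an algebraic failure of compactness into Galois types, with one copy of the algebraic problem for each new object, goes back to Baldwin and Shelah \cite{bs} and is also used in \cite{bu}. The \L o\'s-Eda theorem was used in \cite{hmw} to obtain failures of tameness below the first measurable cardinal, and it serves the same purpose in Lemma \ref{Lem:ultrafilter}. Its connection with $\omega_1$-strong compactness is found in \cite{ea} and \cite{bm}.

Section \ref{Sec:prelim} collects the background. Section \ref{Sec:failure} contains the construction and the proof of Theorem \ref{Thm:countable}. Section \ref{Sec:spectrum} proves Theorem \ref{Thm:spectrum}, and Section \ref{Sec:weak} treats weak tameness and the large cardinal equivalences.

\section{Preliminaries}\label{Sec:prelim}

We fix notation and recall the results we need. Our general references are \cite{em} for modules and \cite{baldwin} for abstract elementary classes.

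\subsection*{Linear equations}

Modules are left modules. A system of linear equations may have any number of equations and unknowns, but each equation involves finitely many unknowns. Recall that every module embeds in an injective module. The following fact is standard.

\begin{fact}\label{Fact:injective}
Let $Q$ be an injective $\Lambda$-module. A system of $\Lambda$-linear equations with right-hand sides in $Q$ is solvable in $Q$ if each of its finite subsystems is.
\end{fact}
\begin{proof}
Regard the left-hand sides as elements of the free module on the unknowns. By finite solvability, sending each of them to its right-hand side defines a homomorphism from the submodule they generate to $Q$. An extension of this homomorphism to the free module is a solution.
\end{proof}

If $\cU$ is an $\omega_1$-complete ultrafilter on $J$, possibly principal, then each $y\in\Z^J$ is constant on a set in $\cU$. We write $\lim_{\cU}y$ for this constant.

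\begin{fact}[\L o\'s-Eda, see {\cite[Section III.3]{em}}]\label{Fact:LosEda}
For every set $J$ and every homomorphism $h:\Z^J\to\Z$ there are $n<\omega$, distinct $\omega_1$-complete ultrafilters $\cU_0,\dots,\cU_{n-1}$ on $J$, and nonzero integers $m_0,\dots,m_{n-1}$ such that $h=\sum_{k<n}m_k\lim_{\cU_k}$.
\end{fact}

We will need to control which left-hand sides may occur in a system.

\begin{defin}\label{Def:template}
A \emph{template} is a pair $\g=(G,\Phi)$, where $G$ is an abelian group and $\Phi$ is a set of triples $\varphi=(\varphi_0,\varphi_1,\varphi_2)$ of endomorphisms of $G$. We denote by $\Lambda$ the subring of $\End(G)$ generated by the entries of these triples.
\begin{enumerate}
\item A \emph{row} over a set $I$ is an element $r=(\varphi,i,j,k)$ of $\Phi\times I^3$. If $x=(x_i)_{i\in I}$ is a family in a $\Lambda$-module, let
\[r(x)=\varphi_0x_i+\varphi_1x_j+\varphi_2x_k.\]
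\item A \emph{$\g$-system} on $I$ is a family of equations $r(x)=g_r$ $(r\in R)$, where $R$ is a set of rows over $I$ and $g_r\in G$. Its \emph{restriction} to $X\subseteq I$ consists of the equations for which $r$ is a row over $X$.
\item For an infinite cardinal $\kappa$, $\g$ is \emph{$(<\kappa)$-compact} if a $\g$-system is solvable in $G$ whenever all its restrictions to sets of size less than $\kappa$ are.
\end{enumerate}
\end{defin}

\subsection*{Abstract elementary classes}

An AEC $\K$ is a class of structures in a finitary language $L$ together with a partial order $\leq_{\K}$ refining the substructure relation, both invariant under isomorphism, which satisfies three further conditions. First, if $M_0\subseteq M_1$ and $M_0,M_1\leq_{\K}N$, then $M_0\leq_{\K}M_1$. Second, the union of a $\leq_{\K}$-chain is in $\K$ and is its least upper bound. Third, there is a cardinal $\chi\geq|L|+\aleph_0$ such that each subset $X$ of a model $N$ is contained in some $M\leq_{\K}N$ of size at most $|X|+\chi$. The least such $\chi$ is $\LS(\K)$. We allow the empty structure.

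All our classes have amalgamation, so Galois types have the following description. Let $X\subseteq N_1\cap N_2$ and let $\bar a_\ell$ be a tuple of length $\alpha$ in $N_\ell$ for $\ell\in\{1,2\}$. Then
\[\gtp(\bar a_1/X;N_1)=\gtp(\bar a_2/X;N_2)\]
if and only if there are $N\in\K$ and $\K$-embeddings $f_\ell:N_\ell\to N$ with $f_1\restr X=f_2\restr X$ and $f_1(\bar a_1)=f_2(\bar a_2)$.

\begin{defin}\label{Def:tame}
Let $\K$ be an AEC with amalgamation and $\kappa$ an infinite cardinal.
\begin{enumerate}
\item $\K$ is \emph{$(<\kappa)$-tame for $\alpha$-types} if, whenever $M\leq_{\K}N_1,N_2$ and the tuples $\bar a_\ell\in N_\ell^\alpha$ have the same type over every $X\subseteq M$ with $|X|<\kappa$, they have the same type over $M$.
\item $\K$ is \emph{fully $(<\kappa)$-tame} if this holds for all $\alpha$.
\item For $\lambda>\LS(\K)$, a model $M$ is \emph{$\lambda$-saturated} if it realizes every $1$-type over every $M_0\leq_{\K}M$ of size less than $\lambda$. It is \emph{saturated} if $\|M\|>\LS(\K)$ and $M$ is $\|M\|$-saturated.
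\item $\K$ is \emph{weakly $(<\kappa)$-tame} if the condition in (1) holds for $\alpha=1$ and all saturated $M$.
\end{enumerate}
We write \emph{$\kappa$-tame} for $(<\kappa^+)$-tame. Omitting $\kappa$ means ``for some $\kappa$'', and omitting $\alpha$ in (1) means $\alpha=1$.
\end{defin}

Tameness for $\alpha$-types depends only on $|\alpha|$. It passes to shorter nonzero lengths by repeating entries, and for $\alpha=0$ it follows from amalgamation. For a cardinal $\sigma\geq1$, let $t_{\K}(\sigma)$ be the least infinite $\kappa$ such that $\K$ is $(<\kappa)$-tame for $\sigma$-types, or $\infty$ if there is none.

\subsection*{Large cardinals}

Filters are proper. For uncountable $\delta\leq\kappa$, the cardinal $\kappa$ is \emph{$\delta$-strongly compact} if every $\kappa$-complete filter extends to a $\delta$-complete ultrafilter \cite{bm}. A cardinal $\kappa>\omega_1$ is \emph{almost strongly compact} if it is $\delta$-strongly compact for all uncountable $\delta<\kappa$.

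\begin{remark}\label{Rem:large}\
\begin{enumerate}
\item Every cardinal above a $\delta$-strongly compact cardinal is $\delta$-strongly compact. By taking closure points, there is a proper class of almost strongly compact cardinals if and only if there is a $\delta$-strongly compact cardinal for every uncountable $\delta$.
\item If every $\kappa$-complete filter extends to an $\omega_1$-complete ultrafilter, then there is a measurable cardinal $\leq\kappa$. Indeed, extending the cobounded filter on $\kappa^+$ gives a measurable cardinal $\leq\kappa^+$, and measurable cardinals are limit cardinals.
\end{enumerate}
\end{remark}

The next result is due to Boney \cite{bon-large} for strongly compact $\kappa$; see \cite{btr} and \cite{bu} for the weaker hypothesis. We recall the argument to show that the length plays no role in it.

\begin{fact}\label{Fact:Boney}
Let $\K$ be an AEC with amalgamation. If $\kappa$ is regular and $\LS(\K)^+$-strongly compact, then $\K$ is fully $(<\kappa)$-tame.
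\end{fact}
\begin{proof}
Let $M$, $N_\ell$, $\bar a_\ell$ be as in Definition \ref{Def:tame}(1), and let $J$ be the set of subsets of $M$ of size less than $\kappa$. For $X\in J$ choose $f_{\ell,X}:N_\ell\to N_X$ witnessing equality of the types over $X$. The sets $\{X\in J:m\in X\}$ for $m\in M$ generate a $\kappa$-complete filter. Extend it to an $\LS(\K)^+$-complete ultrafilter $\cU$. By the \L o\'s theorem for AECs \cite[Section 4]{bon-large}, $\prod_XN_X/\cU$ is in $\K$ and the maps $f_\ell:y\mapsto[(f_{\ell,X}(y))_X]_{\cU}$ are $\K$-embeddings. They agree on $M$, and $f_1(\bar a_1)=f_2(\bar a_2)$.
\end{proof}

\section{Failure of tameness for longer types}\label{Sec:failure}

Fix a template $\g=(G,\Phi)$, an injective $\Lambda$-module $Q\supseteq G$, and a finite or infinite cardinal $\sigma\geq1$. We first describe how an element of $G$ is split into $\sigma$ shares.

\begin{defin}\label{Def:A}
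If $\sigma$ is finite, let
\[A=\Big\{a\in Q^\sigma:\sum_{\xi<\sigma}a_\xi\in G\Big\},\qquad \rho(a)=\sum_{\xi<\sigma}a_\xi,\qquad \iota(g)=(g,0,\dots,0).\]
If $\sigma$ is infinite, let $A$ be the set of $a\in Q^\sigma$ for which there is $g\in G$ with $|\{\xi:a_\xi\neq g\}|<\sigma$. In this case let $\rho(a)$ be that unique $g$, and let $\iota(g)$ be the constant sequence with value $g$.
\end{defin}

\begin{remark}\label{Rem:A}\
\begin{enumerate}
\item $A$ is a submodule of $Q^\sigma$, the maps $\rho:A\to G$ and $\iota:G\to A$ are $\Lambda$-linear, and $\rho\circ\iota=\id_G$.
\item If $C\subseteq\sigma$ and $|C|<\sigma$, then the projection $A\to Q^C$ is onto. For finite $\sigma$, use a coordinate outside $C$ to make the sum zero. For infinite $\sigma$, extend by zero.
\end{enumerate}
\end{remark}

\begin{defin}\label{Def:K}
A model $N$ of $\K(\g,\sigma)$ consists of:
\begin{enumerate}
\item a partition of its universe into a set $I$ of \emph{indices}, a set $F$ of \emph{frames}, and sets $S_\xi$ of \emph{shares of color $\xi$} for $\xi<\sigma$, any of which may be empty;
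\item a set $R$ of rows over $I$;
\item an equivalence relation on $F\cup\bigcup_{\xi<\sigma}S_\xi$, whose classes are called \emph{blocks};
\item an element $d(u,v)\in A^I$ for all frames $u,v$ in a common block;
\item an element $c(s,u,r)\in Q$ for every share $s$ and frame $u$ in a common block and every $r\in R$.
\end{enumerate}
These data are subject to the following axioms, where $u,v,w$ are frames and $s\in S_\xi$, all in a common block, and $r\in R$:
\begin{enumerate}
\item[(a)] $d(u,w)=d(u,v)+d(v,w)$.
\item[(b)] $c(s,v,r)=c(s,u,r)+r(d(u,v))_\xi$.
\item[(c)] Every block contains a frame.
\end{enumerate}
The language is relational. It has symbols for $I$, $F$, each $S_\xi$, and the equivalence relation. For all $\varphi\in\Phi$, $a\in A$, and $q\in Q$, it also has symbols for the relations
\[(\varphi,i,j,k)\in R,\qquad d(u,v)_i=a,\qquad c(s,u,(\varphi,i,j,k))=q.\]
We order $\K(\g,\sigma)$ by the substructure relation.
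\end{defin}

In (b), $r(d(u,v))$ is an element of $A\subseteq Q^\sigma$ and we take its $\xi$-th coordinate. So a share of color $\xi$ records only that coordinate of a change of frame.

Most of this section is devoted to the following result.

\begin{theorem}\label{Thm:general}
$\K(\g,\sigma)$ is an AEC such that:
\begin{enumerate}
\item It has amalgamation, joint embedding, and no maximal models.
\item It is $(<\aleph_0)$-tame for $\alpha$-types for every $\alpha<\sigma$.
\item If it is $(<\kappa)$-tame for $\sigma$-types, then $\g$ is $(<\kappa)$-compact.
\end{enumerate}
\end{theorem}

Until its proof is complete we write $\K$ for $\K(\g,\sigma)$ and $L$ for its language. Any subset $Y$ of a model carries an induced $L$-structure, which meets all the requirements of Definition \ref{Def:K} except possibly (c). We call a block of $Y$ \emph{bare} if it contains no frame.

\begin{prop}\label{Prop:AEC}
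$\K$ is an AEC with $\LS(\K)=|L|+\aleph_0$.
\end{prop}
\begin{proof}
Each requirement other than (c) is a condition on finite subsets, so it passes to unions of chains. Axiom (c) passes to unions as well. Since the order is the substructure relation, only the L\"owenheim-Skolem axiom remains. Given $Y\subseteq N$, add to $Y$ one frame from each block of $N$ that meets $Y$. The result is a submodel of size at most $|Y|+\aleph_0$.
\end{proof}

We next determine when two models can be amalgamated over an arbitrary set.

\begin{defin}\label{Def:Sigma}
Suppose that $N_1,N_2\in\K$ induce the same structure on a set $Y\subseteq N_1\cap N_2$, and let $b$ be a bare block of $Y$. For $\ell\in\{1,2\}$ choose a frame $u_\ell$ in the block of $N_\ell$ containing $b$. Let $\Sigma_b$ be the following system in unknowns $x_i\in A$ $(i\in I^Y)$:
\[r(x)_\xi=c^{N_2}(s,u_2,r)-c^{N_1}(s,u_1,r)\qquad(\xi<\sigma,\ s\in b\cap S_\xi,\ r\in R^Y).\]
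\end{defin}

\begin{lemma}\label{Lem:amalgam}
Let $N_1,N_2,Y$ be as in Definition \ref{Def:Sigma}. For any choice of the frames there, the following are equivalent:
\begin{enumerate}
\item There are $N\in\K$ and embeddings $f_\ell:N_\ell\to N$ that agree on $Y$.
\item $\Sigma_b$ is solvable in $A$ for every bare block $b$ of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $\Rightarrow$ (2): Let $b$ be a bare block, with chosen frames $u_1,u_2$. Both $f_1(u_1)$ and $f_2(u_2)$ lie in the block of $N$ containing $f_1[b]=f_2[b]$. By axiom (b) in $N$, the elements $x_i=d^N(f_1(u_1),f_2(u_2))_{f_1(i)}$ solve $\Sigma_b$.

(2) $\Rightarrow$ (1): We begin with a way of specifying $d$ and $c$ on one block. Given arbitrary elements $e(u)\in A^I$ for its frames $u$, and $\gamma(s,r)\in Q$ for its shares $s$ and $r\in R$, the formulas
\begin{equation}\label{Eq:chart}
d(u,v)=e(v)-e(u),\qquad c(s,u,r)=\gamma(s,r)+r(e(u))_\xi\quad(s\in S_\xi)
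\end{equation}
define data satisfying (a) and (b). We call $(e,\gamma)$ a \emph{chart} for these data. Conversely, given a block of a model, a frame $u_*$ in it, and any $x\in A^I$, axioms (a) and (b) show that
\begin{equation}\label{Eq:from-frame}
e(u)=d(u_*,u)+x,\qquad \gamma(s,r)=c(s,u_*,r)-r(x)_\xi\quad(s\in S_\xi)
\end{equation}
is a chart for that block.

Replacing $N_2$ by a copy over $Y$, we may assume that $N_1\cap N_2=Y$. Let $N$ have universe $N_1\cup N_2$, with the inherited partition and with $R^N=R^{N_1}\cup R^{N_2}$. Its equivalence relation is the one generated by those of $N_1$ and $N_2$. As the two models agree on $Y$, these data restrict to the given data on each $N_\ell$. Each block $B$ of $N$ is either a block of one $N_\ell$ that is disjoint from $Y$, or a union $B_1\cup B_2$, where $B_\ell$ is a block of $N_\ell$ and $b=B_1\cap B_2$ is a block of $Y$. We define a partial chart on $B$, viewing $e$ as a function of pairs $(u,i)$.

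\underline{Case 1}: $B$ is disjoint from $Y$. Take any chart for $B$ in the model containing it.

\underline{Case 2}: $b$ contains a frame $u_*$. Apply \eqref{Eq:from-frame} with $u_*$ and $x=0$ in both models. The two charts agree wherever both are defined, because $N_1$ and $N_2$ agree on $Y$. Take their union.

\underline{Case 3}: $b$ is bare. Let $x$ solve $\Sigma_b$, and extend $x$ by zero to $I^{N_2}$. Apply \eqref{Eq:from-frame} with $u_1$ and $0$ in $N_1$, and with $u_2$ and $x$ in $N_2$, obtaining $(e_1,\gamma_1)$ and $(e_2,\gamma_2)$. Since $b$ has no frames, $e_1$ and $e_2$ have disjoint domains. The common domain of $\gamma_1$ and $\gamma_2$ is $b\times R^Y$, and their agreement there is exactly the statement that $x$ solves $\Sigma_b$. Take the union of the two charts.

In each case, extend the partial chart by zero to all indices and rows of $N$, and define $d^N$ and $c^N$ on $B$ by \eqref{Eq:chart}. Then $N$ satisfies (a), (b), and (c). For $r\in R^{N_\ell}$, the value $r(e(u))$ involves only indices of $N_\ell$. Hence $d^N$ and $c^N$ extend $d^{N_\ell}$ and $c^{N_\ell}$, and both $N_1$ and $N_2$ are substructures of $N$.
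\end{proof}

\begin{cor}\label{Cor:AP}
$\K$ has amalgamation, joint embedding, and no maximal models.
\end{cor}
\begin{proof}
If $Y$ is a model, in particular if it is empty, then it has no bare blocks and Lemma \ref{Lem:amalgam} applies. To extend a model properly, add an index $i$ that occurs in no row and put $d(u,v)_i=0$ throughout.
\end{proof}

We can now translate tameness into a question about the systems $\Sigma_b$.

\begin{lemma}\label{Lem:reduction}
Let $M\leq_{\K}N_1,N_2$, and suppose that $\bar a_1\in N_1^\alpha$ and $\bar a_2\in N_2^\alpha$ have the same type over every finite subset of $M$. After replacing $(N_2,\bar a_2)$ by an isomorphic copy over $M$, we have $\bar a_1=\bar a_2=:\bar a$, and $N_1,N_2$ induce the same structure on $Y=M\cup\bar a$. Moreover:
\begin{enumerate}
\item Every bare block $b$ of $Y$ consists of entries of $\bar a$.
\item If the two types agree over $X\subseteq M$, then the equations of $\Sigma_b$ whose rows are over $X\cup\bar a$ have a common solution. In particular, $\Sigma_b$ is finitely solvable.
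\item If every $\Sigma_b$ is solvable, then the two types agree over $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
An atomic formula has finitely many parameters, so $\bar a_1$ and $\bar a_2$ satisfy the same atomic formulas over $M$. Therefore the map fixing $M$ and sending $\bar a_2$ to $\bar a_1$ is an isomorphism of induced structures. Extending it to an isomorphism from $N_2$ onto a copy gives the first assertion.

A block of $Y$ that meets $M$ contains a frame of $M$, by axiom (c) in $M$. This gives (1). It follows that $b$ is also a bare block of $X\cup\bar a$ for every $X\subseteq M$. So (2) follows by applying Lemma \ref{Lem:amalgam} to $X\cup\bar a$ with the same frames $u_1,u_2$. Applying that lemma to $Y$ gives (3).
\end{proof}

\begin{lemma}\label{Lem:short}
$\K$ is $(<\aleph_0)$-tame for $\alpha$-types for every $\alpha<\sigma$.
\end{lemma}
\begin{proof}
In the situation of Lemma \ref{Lem:reduction}, let $b$ be a bare block of $Y$ and let $C$ be the set of colors occurring in $b$. We must solve $\Sigma_b$. By part (1) of that lemma, $|C|\leq|\alpha|<\sigma$.

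Fix $\xi\in C$. The equations of $\Sigma_b$ that come from shares of color $\xi$ form a $\Lambda$-linear system in the coordinates $(x_i)_\xi$. This system is finitely solvable in $Q$, so by Fact \ref{Fact:injective} it has a solution $(y_{i,\xi})_{i\in I^Y}$ in $Q$. By Remark \ref{Rem:A}(2), for each $i\in I^Y$ there is $x_i\in A$ with $(x_i)_\xi=y_{i,\xi}$ for all $\xi\in C$. These elements solve $\Sigma_b$.
\end{proof}

At length $\sigma$ a bare block can contain every color, and the last step of this proof is no longer available.

\begin{lemma}\label{Lem:long}
If $\g$ is not $(<\kappa)$-compact, then $\K$ is not $(<\kappa)$-tame for $\sigma$-types.
\end{lemma}
\begin{proof}
Let $r(x)=g_r$ $(r\in R)$ be an unsolvable $\g$-system on a set $I$ whose restrictions to sets of size less than $\kappa$ are solvable. Let $M$ be the model with indices $I$, rows $R$, and no frames or shares. For $\ell\in\{1,2\}$, obtain $N_\ell$ by adding one block, which consists of a frame $u$ and a share $s_\xi$ of each color $\xi<\sigma$. Put $d(u,u)=0$ and
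\[c^{N_1}(s_\xi,u,r)=0,\qquad c^{N_2}(s_\xi,u,r)=\iota(g_r)_\xi.\]
Let $\bar s=(s_\xi)_{\xi<\sigma}$.

\underline{Claim}: For $X\subseteq M$, we have $\gtp(\bar s/X;N_1)=\gtp(\bar s/X;N_2)$ if and only if the restriction of the system to $X$ is solvable in $G$.

\underline{Proof of Claim}: The set $X\cup\bar s$ contains no frame, so $N_1$ and $N_2$ induce the same structure on it. Its only block is $b=\{s_\xi:\xi<\sigma\}$, which is bare. Since all colors occur in $b$, the system $\Sigma_b$ says that $r(x)=\iota(g_r)$ for every $r\in R$ over $X$. Applying $\iota$ to a solution of the restricted system gives a solution of $\Sigma_b$. Applying $\rho$ to a solution of $\Sigma_b$ gives a solution of the restricted system, by Remark \ref{Rem:A}(1). Now use Lemma \ref{Lem:amalgam}. $\dagger_{\text{Claim}}$

Hence the two types differ over $M$ and agree over all its subsets of size less than~$\kappa$.
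\end{proof}

Adding to $I$ indices that occur in no row does not affect this proof. So the failure occurs over models of every sufficiently large cardinality.

\begin{proof}[Proof of Theorem \ref{Thm:general}]
The class is an AEC by Proposition \ref{Prop:AEC}. Parts (1), (2), and (3) are Corollary \ref{Cor:AP}, Lemma \ref{Lem:short}, and Lemma \ref{Lem:long}, respectively.
\end{proof}

It remains to supply templates that are far from compact. For a cardinal $\delta\geq1$, let $\Z^{(\delta)}$ be the free abelian group with basis $\{e_\eta:\eta<\delta\}$, and let
\[\mathfrak f_\delta=\big(\Z^{(\delta)},\End(\Z^{(\delta)})^3\big).\]
For $\delta=1$ the next lemma is a form of the classical link between homomorphisms into $\Z$ and $\omega_1$-strong compactness; compare \cite{ea} and \cite{bm}.

\begin{lemma}\label{Lem:ultrafilter}
If $\mathfrak f_\delta$ is $(<\kappa)$-compact, then every $\kappa$-complete filter extends to an ultrafilter that is $\omega_1$-complete and $\delta^+$-complete.
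\end{lemma}
\begin{proof}
Write $G=\Z^{(\delta)}$ and let $\cF$ be a $\kappa$-complete filter on $J$. Consider the $\mathfrak f_\delta$-system on $I=G^J$ with the equations
\begin{align*}
x_y+x_z-x_{y+z}&=0&&(y,z\in I),\\
\lambda x_y-x_{\lambda y}&=0&&(y\in I,\ \lambda\in\End(G)),\\
x_y&=g&&(y\in I,\ g\in G,\ \{j:y(j)=g\}\in\cF).
\end{align*}
Equations with fewer than three terms are padded with zero coefficients. Let $X\subseteq I$ have size less than $\kappa$. By $\kappa$-completeness, some $j\in J$ belongs to all the sets of $\cF$ that occur in the third line for $y\in X$. Then $x_y=y(j)$ solves the restriction to $X$. So the whole system has a solution. That is, there is an $\End(G)$-linear map $H:G^J\to G$ such that $H(y)=g$ whenever $y$ takes the value $g$ on a set in $\cF$.

Define $h:\Z^J\to\Z$ by letting $h(y)$ be the $e_0$-coordinate of $H(ye_0)$. For $W\subseteq J$, let $\nu(W)=h(1_W)$, where $1_W$ is the characteristic function of $W$. Then $\nu(J)=1$, and $\nu(W)=0$ whenever $J\setminus W\in\cF$.

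\underline{Claim}: If the sets $W_\eta$ $(\eta<\delta)$ are pairwise disjoint and $\nu(W_\eta)=0$ for all $\eta$, then $\nu(\bigcup_\eta W_\eta)=0$.

\underline{Proof of Claim}: Let $y\in G^J$ take the value $e_\eta$ on $W_\eta$ and $0$ elsewhere. As $H$ commutes with the endomorphism that sends $e_\eta$ to $e_0$ and the other basis elements to $0$, the $e_\eta$-coordinate of $H(y)$ is $\nu(W_\eta)$. Thus $H(y)=0$. Let $\lambda$ send every basis element to $e_0$. Then $\nu(\bigcup_\eta W_\eta)$ is the $e_0$-coordinate of $H(\lambda y)=\lambda H(y)=0$. $\dagger_{\text{Claim}}$

Write $h=\sum_{k<n}m_k\lim_{\cU_k}$ as in Fact \ref{Fact:LosEda}. Since $\nu(J)=1$, we have $n\geq1$. Choose $V\in\cU_0$ that belongs to no other $\cU_k$. For $W\subseteq V$ we then have $W\in\cU_0$ if and only if $\nu(W)\neq0$. If $E\in\cF$, then $\nu(V\setminus E)=0$, so $E\in\cU_0$. Thus the $\omega_1$-complete ultrafilter $\cU_0$ extends $\cF$. By the Claim, $V$ is not a disjoint union of $\delta$ sets outside $\cU_0$, so $\cU_0$ is $\delta^+$-complete.
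\end{proof}

\begin{theorem}\label{Thm:countable}
For every cardinal $\sigma$ with $1\leq\sigma\leq\aleph_0$ there is an AEC $\K_\sigma$ with $\LS(\K_\sigma)=\aleph_0$ such that:
\begin{enumerate}
\item $\K_\sigma$ is the class of models of an $L_{\omega_1,\omega}$-sentence, ordered by substructure. It has amalgamation, joint embedding, and no maximal models.
\item $\K_\sigma$ is $(<\aleph_0)$-tame for $\alpha$-types for every $\alpha<\sigma$.
\item For regular uncountable $\kappa$, $\K_\sigma$ is $(<\kappa)$-tame for $\sigma$-types if and only if $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
In particular, $\K_\sigma$ is not $(<\kappa)$-tame for $\sigma$-types unless there is a measurable cardinal~$\leq\kappa$.
\end{theorem}
\begin{proof}
Let $\K_\sigma=\K(\mathfrak f_1,\sigma)$, with $G=\Lambda=\Z$ and $Q=\Q$. Since $\sigma\leq\aleph_0$, the group $A$ is countable, and so is the language. The requirements of Definition \ref{Def:K} are then expressed by countably many sentences of $L_{\omega_1,\omega}$. The value of $\LS(\K_\sigma)$ is given by Proposition \ref{Prop:AEC}, and the rest of (1) and (2) by Theorem \ref{Thm:general}.

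If $\K_\sigma$ is $(<\kappa)$-tame for $\sigma$-types, for any infinite $\kappa$, then every $\kappa$-complete filter extends to an $\omega_1$-complete ultrafilter by Theorem \ref{Thm:general}(3) and Lemma \ref{Lem:ultrafilter}. This gives one direction of (3) and, by Remark \ref{Rem:large}(2), the last sentence. The other direction of (3) is Fact \ref{Fact:Boney}.
\end{proof}

The class $\K_2$ also shows that tameness over models does not imply tameness over sets, and that tameness is not determined by the category of models and embeddings.

\begin{cor}\label{Cor:sets}
Let $\kappa$ be an infinite cardinal such that there is no measurable cardinal $\leq\kappa$. Although $\K_2$ is $(<\aleph_0)$-tame:
\begin{enumerate}
\item There are distinct $1$-types in $\K_2$, over a set of the form $M\cup\{s\}$ with $M\in\K_2$, that agree over all subsets of size less than $\kappa$.
\item $\K_2$ is equivalent as a category to an AEC $\K'$ with $\LS(\K')=\aleph_0$ that is not $(<\kappa)$-tame.
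\end{enumerate}
\end{cor}
\begin{proof}
The template $\mathfrak f_1$ is not $(<\kappa)$-compact, so we may take $M,N_1,N_2,s_0,s_1$ from the proof of Lemma \ref{Lem:long}. For (1), use the types $\gtp(s_1/M\cup\{s_0\};N_\ell)$. For (2), expand each model $N$ to $N'$ by adding the sort $N\times N$ and its two projections. Every embedding extends uniquely to the new sort, so this is an equivalence onto an AEC $\K'$. A parameter from the new sort can be replaced by its two coordinates. Hence the types over $M'$ of the single element $(s_0,s_1)$ in $N_1'$ and $N_2'$ witness the failure of $(<\kappa)$-tameness.
\end{proof}

\section{Beyond a single length}\label{Sec:spectrum}

In this section we prescribe the tameness cardinal at many lengths at once.

\begin{theorem}\label{Thm:spectrum}
Let $\theta\geq 1$ be a cardinal and let $f$ be a nondecreasing function from the cardinals in $[1,\theta]$ to the infinite cardinals. There is an AEC $\K$ with amalgamation, joint embedding, and no maximal models such that $t_{\K}(\sigma)=f(\min\{\sigma,\theta\})$ for every cardinal $\sigma\geq 1$.
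\end{theorem}

We use templates whose compactness can be computed in ZFC.

\begin{defin}
For an infinite cardinal $\mu$, let $G_\mu$ be the group of elements of $\Z^\mu$ whose support has size less than $\mu$. For $\eta<\mu$, let $e_\eta$ be the $\eta$-th unit vector and let $\pi_\eta\in\End(G_\mu)$ be the coordinate projection onto $\Z e_\eta$. Put $\varphi^\eta=(\pi_\eta,0,0)$ and $\mathfrak s_\mu=(G_\mu,\{\varphi^\eta:\eta<\mu\})$.
\end{defin}

\begin{lemma}\label{Lem:step}
Let $\mu$ be infinite, $\sigma\geq1$, and $\K=\K(\mathfrak s_\mu,\sigma)$. Then $t_{\K}(\tau)=\aleph_0$ for $1\leq\tau<\sigma$, and $t_{\K}(\tau)=\mu^+$ for $\tau\geq\sigma$.
\end{lemma}
\begin{proof}
The first assertion is Theorem \ref{Thm:general}(2). For the second, consider the system on $\mu\cup\{*\}$ that assigns the right-hand side $e_\eta$ to the row $(\varphi^\eta,*,\eta,\eta)$ for each $\eta<\mu$. Its restriction to a set $X$ containing $*$ says that $x_*$ has coordinate $1$ at every $\eta\in X\cap\mu$. This is solvable in $G_\mu$ exactly when $|X|<\mu$. Restrictions to other sets are empty. So $\mathfrak s_\mu$ is not $(<\mu)$-compact, and $t_{\K}(\sigma)\geq\mu^+$ by Theorem \ref{Thm:general}(3).

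It remains to show that $\K$ is fully $(<\mu^+)$-tame. In the situation of Lemma \ref{Lem:reduction}, suppose that the two types agree over all subsets of $M$ of size at most $\mu$, and let $b$ be a bare block. An equation of $\Sigma_b$ with row $(\varphi^\eta,i,j,k)$ involves only the unknown $x_i$, so we may solve for each $i\in I^Y$ separately.

Fix $i$. For each $\eta<\mu$ such that some row of $Y$ begins with $(\varphi^\eta,i)$, choose one such row $r_\eta$. At most $\mu$ elements of $M$ occur in the chosen rows. By Lemma \ref{Lem:reduction}(2), some $x_i\in A$ satisfies the equations for all the rows $r_\eta$ and all $s\in b$. Let $r$ be another row of $Y$ beginning with $(\varphi^\eta,i)$, and let $s\in b$. The equations for $(s,r)$ and $(s,r_\eta)$ have the same left-hand side. By finite solvability they have the same right-hand side, so $x_i$ satisfies both. Thus $\Sigma_b$ is solvable.
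\end{proof}

Let $(\K^p)_{p\in P}$ be a nonempty set-indexed family of AECs in disjoint relational languages. Assume that each is ordered by substructure, contains the empty structure, and has amalgamation and no maximal models. Their \emph{sum} is the class of disjoint unions $\bigsqcup_{p\in P}M^p$ with $M^p\in\K^p$, with a unary predicate for each part, ordered by substructure.

\begin{prop}\label{Prop:sum}
The sum $\K$ is an AEC with amalgamation, joint embedding, and no maximal models, and $t_{\K}(\tau)=\sup_{p\in P}t_{\K^p}(\tau)$ for every $\tau\geq1$.
\end{prop}
\begin{proof}
An embedding in $\K$ is a family of embeddings of the parts. So the AEC axioms, amalgamation, and the absence of maximal models hold part by part, and joint embedding is amalgamation over the empty structure.

For the same reason, two tuples have the same type over $X\subseteq M$ if and only if corresponding entries lie in corresponding parts and, for each $p$, the subtuples in part $p$ have the same $\K^p$-type over $X\cap M^p$. Subtuples of a tuple of length $\tau$ have length at most $\tau$, which gives $t_{\K}(\tau)\leq\sup_pt_{\K^p}(\tau)$. The reverse inequality follows by considering models with one nonempty part.
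\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:spectrum}]
Let $\K$ be the sum of the class of pure sets, which is fully $(<\aleph_0)$-tame, and the classes $\K(\mathfrak s_\mu,\sigma)$ for all cardinals $1\leq\sigma\leq\theta$ and $\aleph_0\leq\mu<f(\sigma)$. By Lemma \ref{Lem:step} and Proposition \ref{Prop:sum},
\[t_{\K}(\tau)=\sup\big(\{\aleph_0\}\cup\{\mu^+:\aleph_0\leq\mu<f(\sigma)\text{ for some }1\leq\sigma\leq\min\{\tau,\theta\}\}\big).\]
Since $f$ is nondecreasing, this is $f(\min\{\tau,\theta\})$.
\end{proof}

\section{Weak tameness and large cardinals}\label{Sec:weak}

For $\sigma=1$, Theorem \ref{Thm:general}(2) has no content. Tameness nevertheless holds over saturated models, because such a model contains enough rows to fix the value of every unknown.

\begin{lemma}\label{Lem:weak}
Let $\delta\geq1$ and $\K=\K(\mathfrak f_\delta,1)$. If $M$ is $\LS(\K)^+$-saturated, then $1$-types over $M$ are determined by their restrictions to finite sets. In particular, $\K$ is weakly $(<\aleph_0)$-tame.
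\end{lemma}
\begin{proof}
Let $\varphi=(\id,0,0)$. We first check that for each $i\in I^M$ there is $j\in I^M$ with $(\varphi,i,j,j)\in R^M$. Choose $M_0\leq_{\K}M$ of size at most $\LS(\K)$ with $i\in M_0$. The model $\{i\}$ has an extension by a new index $j$ and the row $(\varphi,i,j,j)$. Amalgamate this extension with $M_0$ over $\{i\}$. The resulting type of $j$ over $M_0$ is realized in $M$, and any realization is as required.

Now consider the situation of Lemma \ref{Lem:reduction} with $\bar a$ a single element $a$. If $Y$ has a bare block $b$, then $b=\{a\}$, so $a$ is a share and $I^Y=I^M$. As $\sigma=1$, we identify $A$ with $\Z^{(\delta)}\subseteq Q$. By the first paragraph, $\Sigma_b$ contains an equation $x_i=q_i$ for every $i\in I^Y$, and $q_i\in A$ because this equation is solvable. Any equation of $\Sigma_b$, together with the equations $x_i=q_i$ for the indices in its row, forms a finite and hence solvable subsystem. Therefore $(q_i)_{i\in I^Y}$ solves $\Sigma_b$.
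\end{proof}

\begin{cor}
$\K_1$ is weakly $(<\aleph_0)$-tame. It is tame if and only if there is an $\omega_1$-strongly compact cardinal.
\end{cor}
\begin{proof}
Combine Lemma \ref{Lem:weak}, Theorem \ref{Thm:countable}(3), and Remark \ref{Rem:large}(1).
\end{proof}

Letting $\delta$ vary, we find the exact strength of the implications studied in this paper. The equivalence of (1) and (2) below is due to Boney and Unger \cite{bu}. What is new is that the apparently much weaker statements (3) and (4) imply them.

\begin{theorem}\label{Thm:equivalence}
Let $\sigma\geq2$ be a cardinal. The following are equivalent:
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item Every AEC with amalgamation is fully tame.
\item Every AEC with amalgamation that is $(<\aleph_0)$-tame for $\alpha$-types for all $\alpha<\sigma$ is tame for $\sigma$-types.
\item Every weakly $(<\aleph_0)$-tame AEC with amalgamation is tame.
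\end{enumerate}
\end{theorem}
\begin{proof}
(1) implies (2) by Remark \ref{Rem:large}(1) and Fact \ref{Fact:Boney}, and (2) clearly implies (3) and (4).

Let $\delta$ be an infinite cardinal. If (3) holds, it applies to $\K(\mathfrak f_\delta,\sigma)$ by Theorem \ref{Thm:general}. If (4) holds, it applies to $\K(\mathfrak f_\delta,1)$ by Lemma \ref{Lem:weak}. In either case Theorem \ref{Thm:general}(3) shows that $\mathfrak f_\delta$ is $(<\kappa)$-compact for some $\kappa$, which we may take above $\delta$. By Lemma \ref{Lem:ultrafilter}, $\kappa$ is $\delta^+$-strongly compact. Since $\delta$ was arbitrary, (1) follows from Remark \ref{Rem:large}(1).
\end{proof}

The classes $\K_\sigma$ are unstable. Indeed, the set of rows is arbitrary, so a new index has $2^\lambda$ possible quantifier-free types over a model consisting of $\lambda$ indices. Our examples therefore do not address the following case.

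\begin{question}
Can a stable AEC with amalgamation be tame for $1$-types without being tame for $2$-types?
\end{question}

\end{document}
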